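\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\latt}{\mathbb{L}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\tr}{tr}

\title{Lattices of subsets of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ladisch proved that the lattice of a finite abelian group
$A\not\cong C_4$ is eutactic. We extend this from groups to their subsets.
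First, the lattice of every subset with more than $\frac78|A|+12$ elements
is eutactic and perfect, while eutaxy can fail for $\frac45|A|-1$ elements.
Second, we find the sharp threshold for eutaxy of the lattice of a random
subset, and the limiting probability in the critical window.
The threshold size has order $\sqrt{|A|\log|A|}$.
\end{abstract}

\section{Introduction}

A subset $S$ of a finite abelian group $A$ determines a lattice $\latt(S)$
of rank $|S|-1$, which consists of the relations with coefficient sum zero
between the elements of~$S$. (The definition is in Section~\ref{sec:latt}.)
The case $S=A$ is well understood. A.~B\"ottcher, S.~Eisenbarth,
L.~Fukshansky, S.~R.~Garcia and H.~Maharaj~\cite{BEFGM} determined when
$\latt(A)$ is strongly eutactic. F.~Ladisch~\cite{Ladisch} proved their
conjecture that it is eutactic for all $A\not\cong C_4$, and
R.~Bacher~\cite[\S5]{Bacher} proved that it is perfect when $|A|\geq9$.
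By Voronoi's theorem \cite[Theorem~3.4.6]{Martinet}, the lattices that are
both eutactic and perfect are exactly the extreme ones, the local maxima of
the packing density.

Less is known about proper subsets, although their lattices include all
rootless sublattices of finite index in the root lattices of type
$\mathbb A$. B\"ottcher, Fukshansky, Garcia and Maharaj \cite[\S1]{BFGM} point
out that it is already delicate to decide whether the minimal vectors of
$\latt(S)$ span the space. Bacher~\cite{Bacher} proves perfection for
several related families, for example for intervals of integers with a few
points removed. Ladisch's proof of eutaxy relies on the translation action
of~$A$, which a subset does not inherit.

We prove two extensions of Ladisch's theorem. The first,
Theorem~\ref{t:dense}, says that $\latt(S)$ is eutactic and perfect for
\emph{every} subset with
\[ |S|>\tfrac78|A|+12 . \]
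The factor $7/8$ cannot be replaced by a number below $4/5$
(Proposition~\ref{p:five}). We have not determined the best factor.

For \emph{almost all} subsets, one can go much further and obtain a sharp
result. Let $N=|A|$, and let $t$ be the number of elements of order at
most~$2$. Put each element of $A$ into $S$ independently with
probability~$p$, where $N\to\infty$ and $pN^{3/4}\to\infty$, and write
$\kappa=p^2N$. Theorem~\ref{t:random} states that
\[ \Prob\bigl(\latt(S)\text{ is eutactic}\bigr)
   =\exp\Bigl(-\frac\kappa2\bigl((N-t)e^{-\kappa}+(t-1)e^{-\kappa/2}\bigr)\Bigr)+o(1). \]
The same formula gives the probability of being extreme, unless $A$ is an
elementary abelian $2$-group. Thus eutaxy persists from $S=A$ down to sets
of size $\sqrt{N\max(\log N,2\log t)}$, and breaks down there.

The proofs use the classical dual form of Voronoi's criterion, which here
becomes a system of inequalities for a weighting of the pairs in~$S$
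(Section~\ref{sec:min}). This system resembles the dual of the fractional
triangle decomposition problem; see M.~Delcourt and L.~Postle~\cite{DP} for
the use of that dual in dense graphs, and T.~Tran~\cite{Tran} for the
threshold problem in random graphs. The linear counterpart of our
quadratic problem concerns Freiman homomorphisms on random sets, and was
studied by G.~Fiz Pontiveros~\cite{Fiz} and by D.~Conlon and
W.~T.~Gowers~\cite{CGF}. Section~\ref{sec:dense} treats dense subsets.
Independently of it, Section~\ref{sec:mix} gives a deterministic criterion
for extremality, which we apply to random subsets in
Section~\ref{sec:random}.

\section{The lattice of a subset}\label{sec:latt}

As in \cite{Ladisch}, we write $A$ multiplicatively and regard it as an
orthonormal basis of the group algebra $\reals A$. Throughout,
\[ N=|A|,\qquad t=|\{a\in A: a^2=1\}|,\qquad H=\{a^2:a\in A\}, \]
so that $t|H|=N$, and $S\subseteq A$ has $n\geq2$ elements.

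\begin{defi}
The \textbf{lattice} of $S$ is
\[ \latt(S)=\Bigl\{\sum_{x\in S}k_xx:\ k_x\in\ints,\ \sum_{x\in S}k_x=0,\
   \prod_{x\in S}x^{k_x}=1\Bigr\}. \]
\end{defi}

Since $N(x-y)\in\latt(S)$ for $x,y\in S$, the lattice spans the hyperplane
$V\subset\reals S$ of vectors with coefficient sum zero.

\begin{lemma}\label{l:sub}
Let $L$ be a sublattice of index $N$ in the root lattice
$\mathbb A_{n-1}\subset\ints^n$ which contains no root $e_i-e_j$. Then $L$
is isometric to $\latt(S)$ for a set $S$ of $n$ elements in an abelian
group of order~$N$.
\end{lemma}
\begin{proof}
Take $A=\mathbb A_{n-1}/L$, and let $S$ consist of the $n$ distinct cosets
$e_i-e_1+L$.
\end{proof}

For $v\in V$, let $\pi_v$ be the map $u\mapsto\langle u,v\rangle v$.
A lattice spanning $V$ is \textbf{eutactic} if $\id_V=\sum_vr_v\pi_v$ with
all $r_v>0$, where $v$ runs over the minimal vectors. It is
\textbf{perfect} if these $\pi_v$ span the symmetric endomorphisms of~$V$.
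Viewed on $\reals S$, the eutaxy relation says that $\sum r_v\pi_v$ is the
orthogonal projection $\Pi$ onto $V$, whose off-diagonal entries
are~$-1/n$. Comparing entries also shows that
\begin{equation}\label{e:id}
 \sum_{x,y\in S}\pi_{x-y}=2n\,\Pi .
\end{equation}

\section{Elements of minimal length}\label{sec:min}

The lattice $\latt(S)$ is even and contains no vector $x-y$ with $x\ne y$.
So its nonzero vectors have length at least $2$. Those of length $2$ are
the \textbf{parallelograms}
\[ x+y-z-w,\qquad x,y,z,w\in S\text{ distinct},\quad xy=zw. \]
We call $\{x,y\}$ and $\{z,w\}$ the \textbf{diagonals}, and the other four
pairs the \textbf{sides}.

We identify graphs with their edge sets. For $1\neq d\in A$ and $s\in A$,
define the \textbf{quotient graph} and the \textbf{product graph}
\[ \Gamma_d=\bigl\{\{x,xd\}:x\in A\bigr\},\qquad
   \Sigma_s=\bigl\{\{x,y\}\subseteq A:x\neq y,\ xy=s\bigr\}. \]
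The graph $\Sigma_s$ is a matching. The graph $\Gamma_d=\Gamma_{d^{-1}}$ is
a perfect matching if $d^2=1$, and is $2$-regular otherwise. Write
$\Gamma[S]$ for the set of edges of $\Gamma$ contained in~$S$. We call the
sets $\Gamma_d[S]$ \textbf{quotient classes} and the sets $\Sigma_s[S]$
\textbf{product classes}. The classes of either kind partition the pairs
in~$S$. Two disjoint pairs are opposite sides of a parallelogram if and only
if they lie in the same quotient class. They are the diagonals of a
parallelogram if and only if they lie in the same product class.

\begin{lemma}\label{l:single}
Suppose that $\latt(S)$ contains a parallelogram. If $\latt(S)$ is
eutactic, then no quotient class has exactly one edge. When $H=\{1\}$, the
converse holds.
\end{lemma}
\begin{proof}
If $\{x,y\}$ is alone in its class, then it is not a side of any
parallelogram. So all $\pi_v$ with $v$ minimal have a nonnegative entry at
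$(x,y)$, whereas $\Pi$ does not.

Let $H=\{1\}$. For two edges $\{x,y\}$, $\{x',y'\}$ of a quotient class,
put $u=x-y$ and $u'=x'-y'$. Both $u\pm u'$ are parallelograms, and
$\pi_{u+u'}+\pi_{u-u'}=2\pi_u+2\pi_{u'}$. Add these identities, with weight
$1/(j-1)$ in a class of $j\geq2$ edges. Every minimal vector occurs up to
sign, and \eqref{e:id} gives eutaxy.
\end{proof}

For a real number $h$, write $h^\pm=\max(\pm h,0)$.

\begin{defi}
An \textbf{obstruction} on $S$ is a symmetric function
$D\colon S\times S\to\reals$ with $D(x,x)=0$ and
$\sum_{x,y}D(x,y)^+=\sum_{x,y}D(x,y)^-=1$, such that
\begin{equation}\label{e:par}
 D(x,z)+D(w,y)+D(x,w)+D(z,y)-D(x,y)-D(z,w)\geq0
\end{equation}
for every parallelogram $x+y-z-w$.
\end{defi}

The sums here are over ordered pairs. We also regard $D$ as a function on
edges. Symmetric functions $D$ with zero diagonal correspond bijectively to
quadratic forms $Q(v)=B(v,v)$ on $V$, by
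\begin{equation}\label{e:form}
 D(x,y)=Q(x-y),\qquad 2B(u,v)=-\sum_{x,y\in S}D(x,y)\,u(x)v(y),
\end{equation}
where $u(x)$ is the coefficient of $x$ in $u$. The left side of
\eqref{e:par} is $Q(x+y-z-w)$. The next lemma is the standard duality
argument (cf.\ \cite[Chapter~3]{Martinet}).

\begin{lemma}\label{l:dual}
If there is no obstruction on $S$, then $\latt(S)$ is eutactic and perfect.
\end{lemma}
\begin{proof}
Consider the convex cone generated by the $\pi_v$, with $v$ minimal, in the
space of symmetric endomorphisms of $V$. If $\id_V$ is an interior point,
then the lattice is perfect. It is also eutactic, as
$\id_V-\eps\sum_v\pi_v$ lies in the cone for small $\eps>0$.

Otherwise, separation gives a form $Q\neq0$ with $\tr Q\leq0$ which is
nonnegative on minimal vectors. If $\tr Q<0$, we add a positive multiple of
$\|v\|^2$ to make the trace zero. The new form is positive on minimal
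vectors, hence nonzero. By \eqref{e:id}, we now have
$\sum_{x,y}Q(x-y)=2n\tr Q=0$. So a positive multiple of $Q(x-y)$ is an
obstruction.
\end{proof}

Given an obstruction $D$ and $d\in A$, we write
\begin{gather*}
 S_d=\{x\in S:xd\in S\},\qquad r_d=|S_d|,\\
 P_d=\sum_{x\in S_d}D(x,xd)^+,\qquad M_d=\sum_{x\in S_d}D(x,xd)^- .
\end{gather*}
Then $P_1=M_1=0$ and $\sum_dP_d=\sum_dM_d=1$. To exclude obstructions, we
bound $M_d$ by a proper fraction of $P_d$, up to errors with small sum.

\section{Eutaxy for dense subsets}\label{sec:dense}

\begin{lemma}\label{l:denseclass}
Let $k=N-n$, assume $r:=N-2k>0$, and let $D$ be an obstruction on~$S$. There
are numbers $0\leq\alpha_d\leq2$ with $\sum_{d\neq1}\alpha_d\leq4k$ such that
\[ 2M_d\leq P_d+\frac3{2r}\bigl(\alpha_d+8M_d+2P_{d^2}\bigr)
   \qquad\text{for all }d\neq1 . \]
\end{lemma}
\begin{proof}
Notice that $r_d\geq r$. For $x\in S_d$, put $u_x=xd-x$, and let
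$U_d=\sum_{x\in S_d}u_x$. For $y\in S$, the coefficient $U_d(y)$ is $\pm1$
if exactly one of $yd$, $yd^{-1}$ lies outside $S$, and is zero otherwise.
Thus $\sum_d|U_d(y)|\leq2k$, and the numbers
$\alpha_d=\sum_{x,y}|D(x,y)|\,|U_d(y)|$ satisfy the stated bounds.

Fix $d$. Let $m=(P_d-M_d)/r_d$ be the mean of the $Q(u_x)$. Put
$h_x=Q(u_x)+m$, $I=\{x\in S_d:h_x<0\}$ and $C=\sum_xh_x^-$. The
coefficients of $\sum_{x\in I}u_x$ lie in $\{0,\pm1\}$, so by \eqref{e:form},
\[ \sum_{x\in I}\sum_{x'\in S_d}Q(u_x-u_{x'})
   =-r_dC-2B\Bigl(\sum_{x\in I}u_x,\,U_d\Bigr)\leq-rC+\alpha_d . \]
The vector $u_x-u_{x'}$ is zero or a parallelogram unless $x'=xd^{\pm1}$.
The remaining terms have the form
\[ Q(u_y-u_{yd})=2D(y,yd)+2D(yd,yd^2)-D(y,yd^2), \]
and each $y$ occurs at most twice. So the double sum is at least
$-8M_d-2P_{d^2}$, and
\[ rC\leq\alpha_d+8M_d+2P_{d^2}. \]
On the other hand, $\sum_xh_x=2r_dm=2(P_d-M_d)$. Hence
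\[ M_d\leq C+r_dm^+\leq C+\tfrac12\sum_xh_x^+=\tfrac32C+P_d-M_d, \]
and the lemma follows.
\end{proof}

\begin{thm}\label{t:dense}
Let $S$ be a subset of a finite abelian group $A$ with
$|S|>\frac78|A|+12$. Then $\latt(S)$ is eutactic and perfect.
\end{thm}
\begin{proof}
With $k$ and $r$ as above, the hypothesis reads $N>8k+96$. In particular,
$r\geq3N/4$. Suppose that $D$ is an obstruction, and put
$P_H=\sum_{d\in H}P_d$ and $M_H=\sum_{d\in H}M_d$. Summing the inequality
of Lemma~\ref{l:denseclass} over all $d\neq1$ gives
$1\leq\frac3{2r}(4k+8+2tP_H)$, that is,
\[ N\leq8k+12+3tP_H . \]
We obtain a contradiction by showing that $tP_H\leq28$. This is clear if
$H=\{1\}$, so assume $t\leq N/2$. Summing the same inequality over
$1\neq d\in H$, with $\alpha_d\leq2$ and $P_{d^2}\leq1$, yields
\begin{equation}\label{e:PH}
 P_H\leq2(P_H-M_H)+6(|H|+1)/r .
\end{equation}
For $s\in H$, the class $\Sigma_s[S]$ has $j\geq(N-t-2k)/2\geq N/8$ edges.
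Any two of them are the diagonals of a parallelogram. Adding the $\binom j2$
inequalities \eqref{e:par}, we find that $j\sum_{f\in\Sigma_s[S]}D(f)$ is at
most the sum of $D$ over all unordered pairs of the $2j$ endpoints, which
is at most $1/2$. So $\sum_{xy=s}D(x,y)\leq8/N$. Since $x^{-1}y\in H$ if and
only if $xy\in H$, it follows that $P_H-M_H\leq8|H|/N$. Now \eqref{e:PH}
gives $tP_H\leq16+6(N+t)/r\leq28$. Lemma~\ref{l:dual} completes the proof.
\end{proof}

By Lemma~\ref{l:sub}, we can state this without mentioning groups. The
lattices $\latt(A)$ correspond to the smallest possible index, namely $n$.

\begin{cor}
Every sublattice of $\mathbb A_{n-1}$ without roots and of index less than
$\frac87(n-12)$ is extreme.
\end{cor}

\begin{prop}\label{p:five}
If $|A|\geq10$ is divisible by $5$, then there is $S\subset A$ with
$|S|=\frac45|A|-1$ such that $\latt(S)$ is neither eutactic nor perfect.
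\end{prop}
\begin{proof}
Choose an epimorphism $\psi\colon A\to\ints/5\ints$ and $x_0$ with
$\psi(x_0)=1$. Let $S=\{x\neq x_0:\psi(x)\neq0\}$. Then $\latt(S)$ contains
a parallelogram with one vertex in each nonzero fibre. Define
$f,g\in\reals S$ by
\[ \begin{array}{c|rrrr}
 \psi(x)&1&2&3&4\\ \hline f(x)&-3&-1&1&3\\ g(x)&-1&3&-3&1
 \end{array} \]
All values are odd, and $f\equiv2\psi$, $g\equiv4\psi\pmod5$. So for a
parallelogram $v$, both $\langle f,v\rangle$ and $\langle g,v\rangle$ are
divisible by $10$. Their absolute values add up to at most $16$, because
$|f(x)|+|g(x)|=4$. Thus the nonzero form
$\langle f,v\rangle\langle g,v\rangle$ on $V$ vanishes on all minimal
vectors, and $\latt(S)$ is not perfect. Eutaxy would imply
$\langle f,\Pi g\rangle=0$, but
\[ \langle f,\Pi g\rangle
   =\sum_xf(x)g(x)-\frac1n\sum_xf(x)\sum_xg(x)=-3-\frac3n. \qedhere \]
\end{proof}

\section{Mixing subsets}\label{sec:mix}

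For $x\in A$, let $R_x=\{(z,w,y)\in S^3:zw=xy\}$. For distinct
$i,j\in\{1,2,3\}$ and $Z,W\subseteq S$, let $e_x^{ij}(Z,W)$ be the number
of triples in $R_x$ with $i$th entry in $Z$ and $j$th entry in~$W$.

\begin{defi}
Let $p,\kappa,\theta>0$. The set $S$ is
\textbf{$(p,\kappa,\theta)$-mixing} if $pn\leq2\kappa$ and
\[ \bigl|e_x^{ij}(Z,W)-p|Z||W|\bigr|\leq\theta\kappa(|Z|+|W|) \]
for all $x\in S$, all $i\neq j$ and all $Z,W\subseteq S$.
\end{defi}

In a mixing set, the last four terms of \eqref{e:par} nearly cancel when we
average over the parallelograms with side $\{x,z\}$. However, we must first
discard a few parallelograms on which $D$ is very large. The following
lemma allows for this.

\begin{lemma}\label{l:discard}
Let $h_1,\dots,h_r\in\reals$ and $c_1,\dots,c_r\geq0$. Suppose that for each
$i$, there is a set $F_i$ of at most $r/4$ indices with
$\sum_{j\notin F_i}(h_i+h_j)\geq-rc_i$. Then $M=\sum h_i^-$,
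$P=\sum h_i^+$ and $C=\sum c_i$ satisfy $M\leq\frac{16}{21}P+\frac43C$.
\end{lemma}
\begin{proof}
If $h_i<0$, then
\begin{equation}\label{e:disc}
 \tfrac34h_i^-\leq c_i+\frac1r\sum_{j\notin F_i}h_j .
\end{equation}
In particular, $\frac34h_j^-\leq c_j+P/r$ for all $j$, so that
$\sum_{j\in F_i}h_j^-\leq\frac43C+\frac13P$. Therefore
$\sum_{j\notin F_i}h_j\leq G:=\frac43P-M+\frac43C$. Summing \eqref{e:disc}
now gives $\frac34M\leq C+G^+$. The claim follows for either sign of~$G$.
\end{proof}

For a set $T$ of edges, let $\overline T$ be the complete graph on their
endpoints.

\begin{prop}\label{p:crit}
For every $a\in(0,1]$ there is $\theta>0$ with the following property. Let
$S$ be $(p,\kappa,\theta)$-mixing with $\kappa\geq1/\theta$. Call a nonempty
quotient class \emph{thin} if it has at most $a\kappa$ edges, and
\emph{thick} otherwise. Assume:
\begin{enumerate}[label=\textup{(\roman*)}]
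\item No quotient class has exactly one edge.
\item The union of the thin classes is a matching which covers at most
 $\theta n$ points.
\item If $T$ is thin, and $K$ is a product class or a thick quotient class
 with an edge in $\overline T$, then $|K|\geq1000a\kappa$, and $K$ has no
 edge in $\overline{T'}$ for any other thin class~$T'$.
\end{enumerate}
Then $\latt(S)$ is eutactic and perfect.
\end{prop}
\begin{proof}
Put $\delta=10^{-4}a$, $\eta_0=\delta e^{-3/\delta}$ and
$\theta=\delta\eta_0$. Suppose that $D$ is an obstruction.

\emph{Step 1: truncation.}
For $x\in S$ and $0<\eta<1$, let $\ell_\eta(x)$ be the least $\ell\geq0$
such that $|D(x,w)|>\ell$ for at most $\eta n$ elements $w\in S$. Then
\[ \int_0^1n\sum_x\ell_\eta(x)\,d\eta=\sum_{x,w}|D(x,w)|=2,
   \qquad\text{whereas}\qquad
   \int_{\eta_0}^\delta\frac\delta\eta\,d\eta=3. \]
So we can fix $\eta\in[\eta_0,\delta]$ such that $\ell=\ell_\eta$ satisfies
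\begin{equation}\label{e:ell}
 \eta n\sum_x\ell(x)\leq\delta .
\end{equation}
Note that $\theta\leq\delta\eta$ and $\eta\kappa\geq3$.

Fix $x$. For $\tau\geq0$, let $W_\tau=\{w:|D(x,w)|>\ell(x)+\tau\}$. Let
$\xi(x,z)$ be the least $\tau\geq0$ such that
$e_x^{ij}(\{z\},W_\tau)\leq3\eta\kappa$ for all six pairs $(i,j)$. For
given $\tau$ and $(i,j)$, let $Z$ be the set of $z$ violating this bound.
As $p|W_\tau|\leq2\eta\kappa$, mixing gives
\[ 3\eta\kappa|Z|\leq2\eta\kappa|Z|+\theta\kappa(|Z|+|W_\tau|), \]
so $|Z|\leq2\delta|W_\tau|$. Thus $\xi(x,z)>\tau$ for at most
$12\delta|W_\tau|$ elements $z$. Integrating over $\tau$ and summing over
$x$, we get
\begin{equation}\label{e:xi}
 \sum_{x,z}\xi(x,z)\leq12\delta\sum_{x,w}|D(x,w)|=24\delta .
\end{equation}

Let $D_x(w)$ be the point of $[-\ell(x),\ell(x)]$ nearest to $D(x,w)$, and put
\[ \zeta(x,z)=\sum_{w,y\,:\,(z,w,y)\in R_x}\bigl(D_x(w)-D_x(y)\bigr). \]
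For any $Z\subseteq S$, the sum $\sum_{z\in Z}\zeta(x,z)$ is the integral of
$e_x^{12}(Z,W)-e_x^{13}(Z,W)$, with $W=\{w:D_x(w)>\tau\}$, over
$-\ell(x)\leq\tau\leq\ell(x)$. The integrand has absolute value at most
$4\theta\kappa n$. Splitting $S$ according to the sign of $\zeta(x,z)$ gives
\begin{equation}\label{e:zeta}
 \sum_z|\zeta(x,z)|\leq16\theta\kappa n\,\ell(x).
\end{equation}

\emph{Step 2: thick classes.}
Call a parallelogram having $x$ and $z$ among its vertices \emph{good} for
$\{x,z\}$ if both of its other vertices $u$ satisfy
\[ |D(x,u)|\leq\ell(x)+\xi(x,z),\qquad |D(z,u)|\leq\ell(z)+\xi(z,x). \]
Let $\Gamma_d[S]$ be thick, so that $r_d>a\kappa$. Fix $x\in S_d$ and put
$z=xd$. As $w$ runs over $S_d$ and $y=wd$, the triple $(z,w,y)$ runs over
the triples in $R_x$ with first entry $z$. Likewise, $(x,y,w)$ runs over
the triples in $R_z$ with first entry $x$. By the definition of $\xi$, there
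is a set $F\subseteq S_d$ with
\[ |F|\leq12\eta\kappa+3\leq13\eta\kappa\leq r_d/4 \]
such that $x+y-z-w$ is a good parallelogram for all $w\notin F$. (The
summand $3$ accounts for $w\in\{x,xd,xd^{-1}\}$.) Replacing $D(x,\cdot)$ by
$D_x$, and then restoring the terms with $w\in F$, we obtain
\[ \sum_{w\in S_d\setminus F}\bigl(D(x,w)-D(x,y)\bigr)
   \leq2r_d\,\xi(x,z)+|\zeta(x,z)|+2|F|\,\ell(x)\leq r_d\,c(x,z), \]
where
\[ c(x,z)=2\xi(x,z)+\frac{|\zeta(x,z)|+26\eta\kappa\,\ell(x)}{a\kappa}. \]
In the same way, the sum of the $D(z,y)-D(z,w)$ is at most $r_d\,c(z,x)$.
So \eqref{e:par} yields
\[ \sum_{w\in S_d\setminus F}\bigl(D(x,xd)+D(w,wd)\bigr)
   \geq-r_d\bigl(c(x,z)+c(z,x)\bigr). \]
By \eqref{e:ell}--\eqref{e:zeta}, we have
$\sum_{x,z}c(x,z)\leq48\delta+27\delta/a\leq0.0075$. We apply
Lemma~\ref{l:discard} for each $d$ and add the results:
\begin{equation}\label{e:thick}
 \sum_{d\,:\,\Gamma_d[S]\text{ thick}}M_d\leq\frac{16}{21}+0.02 .
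\end{equation}

\emph{Step 3: thin classes.}
Let $X_0$ be the union of the thin classes $T$, and $X$ the union of the
graphs $\overline T$. For $f=\{x,z\}\in X$, put
$\beta(f)=2\bigl(\ell(x)+\xi(x,z)+\ell(z)+\xi(z,x)\bigr)$. By (ii), all
degrees in $X$ are at most $\theta n$. So \eqref{e:ell} and \eqref{e:xi}
give $\sum_{f\in X}\beta(f)\leq50\delta\leq0.005$.

Let $K$ be the product class of $f=\{x,z\}\in X$. An edge $\{u,u'\}\in K$
gives triples $(u,u',z)\in R_x$ and $(u,u',x)\in R_z$. Hence all but at most
$13\eta\kappa$ edges $f'\in K$ are the second diagonal of a parallelogram
which is good for $f$. By (iii), this leaves at least $500a\kappa$ edges. We
choose one with $|D(f')|$ minimal, and \eqref{e:par} gives
\[ D(f)^+\leq\beta(f)+\frac1{500a\kappa}\sum_{f'\in K}|D(f')| . \]
If $f\notin X_0$, then its quotient class is thick. Using the good
parallelograms of Step~2, we get the same bound for $D(f)^-$, with $K$ the
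quotient class of $f$. In both cases, $K$ has maximum degree at most $2$ and
meets only one $\overline T$, so it has at most $2a\kappa$ edges in~$X$.
Since $|D|$ sums to $1$ over unordered pairs, it follows that
\[ \sum_{f\in X}D(f)^+\leq0.009,\qquad
   \sum_{f\in X\setminus X_0}D(f)^-\leq0.009 . \]

Now arrange the edges $f_i$ of each thin class cyclically. By (i) and (ii),
$f_i$ and $f_{i+1}$ are opposite sides of a parallelogram. So $D(f_i)^-$ is
at most $D(f_{i+1})^+$ plus the sum of $|D|$ over the four edges joining
$f_i$ to $f_{i+1}$. These edges lie in $X\setminus X_0$, and each is used at
most twice. Hence $\sum_{f\in X_0}D(f)^-\leq0.036$, and the thin classes
contribute at most $0.072$ to $\sum_dM_d$. With \eqref{e:thick}, we obtain
$1\leq\frac{16}{21}+0.092$, which is false. So Lemma~\ref{l:dual} applies.
\end{proof}

\begin{remark}
For $p=n/N$, Fourier inversion and Parseval's identity give
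\[ \bigl|e_x^{ij}(Z,W)-p|Z||W|\bigr|
   \leq\sqrt{|Z||W|}\,\max_{\chi\neq1}\Bigl|\sum_{s\in S}\chi(s)\Bigr|, \]
where $\chi$ runs over the characters of $A$. So the proposition also applies
to explicit sets. For fixed $m$ and large $q$, the standard bounds for Gauss
and Jacobi sums show that the nonzero $m$th powers in the additive group of
$\mathbb F_q$ are mixing with $\kappa=pn$, and have no thin class for
$a=1/4$. Their lattice is therefore extreme.
\end{remark}

\section{Eutaxy for random subsets}\label{sec:random}

We now consider a sequence of groups $A$ with $N\to\infty$, and $S$ contains
each element of $A$ independently with probability $p=p(A)\in(0,1]$. We write
\[ \nu=pN,\qquad\kappa=p^2N, \]
and always assume $\nu\to\infty$. An event holds \emph{with high
probability} (whp) if its probability tends to~$1$. For a graph $\Gamma$ on
$A$, let $\mu_\Gamma=p^2|\Gamma|$. Summing over the distinct quotient
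graphs, we put
\begin{equation}\label{e:Lambda}
 \Lambda=\sum_\Gamma\mu_\Gamma e^{-\mu_\Gamma}
 =\frac\kappa2\bigl((N-t)e^{-\kappa}+(t-1)e^{-\kappa/2}\bigr).
\end{equation}
If $\kappa\leq\log N$, then $N\kappa e^{-\kappa}\geq\min(\nu^2/e,\log N)$, so
$\Lambda\to\infty$. Thus when $\Lambda$ is bounded, we have for large $N$
\begin{equation}\label{e:bounded}
 \kappa\geq\log N\qquad\text{and}\qquad
 \sum_\Gamma e^{-\mu_\Gamma}\leq2\Lambda/\kappa\leq1 .
\end{equation}

We use three standard inequalities. By Harris' inequality
\cite[\S2.2]{JLR}, two decreasing events are nonnegatively correlated, and an
increasing and a decreasing event are nonpositively correlated. Next, let
$X$ count the members of a family $(U_i)$ of subsets of $A$ which lie in
$S$. Put $\mu=\Exp X$ and $\Delta=\sum p^{|U_i\cup U_{i'}|}$, summed over all
ordered pairs $(i,i')$ with $U_i\cap U_{i'}\neq\emptyset$, including $i=i'$.
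Janson's inequality \cite[Theorem~2.14]{JLR} states that
\begin{equation}\label{e:janson}
 \Prob(X\leq j)\leq
 \exp\Bigl(-\frac\mu\Delta\Bigl(\mu-j-j\log\frac\mu j\Bigr)\Bigr)
 \qquad(0\leq j\leq\mu).
\end{equation}
Finally, let $Y$ be a sum of independent centered variables of absolute
value at most~$1$, with variance at most $\sigma^2$. Bennett's inequality
\cite[Theorem~2.9]{BLM} implies
\begin{equation}\label{e:bennett}
 \Prob(Y\geq y)\leq(1+y/\sigma^2)^{-y/2}\qquad(y>0).
\end{equation}

In the next proof, we pass to small subsets to make a union bound
affordable. A similar device is used by Conlon and Gowers~\cite{CG}.

\begin{lemma}\label{l:mixing}
Fix $\theta\in(0,1)$. If $\kappa\geq\log N$, then $S$ is
$(p,\kappa,\theta)$-mixing whp.
\end{lemma}
\begin{proof}
Put $\eps=\theta^2/10$. We may assume that $n=(1+o(1))\nu$. A matching on $A$
has more than $4\kappa$ edges in $S$ with probability at most
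$(e/8)^{4\kappa}\leq N^{-4}$. Every quotient or product graph is a union of
at most three matchings. So we may also assume that at most $12\kappa$
ordered pairs of distinct elements of $S$ have any given product, or any
given quotient.

If two entries of a triple in $R_x$ are $z$ and $w$, then the third is
$f(z,w)$, where $f$ is one of $zwx^{-1}$, $xwz^{-1}$, $xzw^{-1}$, according
to the positions. For $Z,W\subseteq S$, put $m=|Z\cup W|$, and let $k_s$
count the $(z,w)\in Z\times W$ with $z\neq w$ and $f(z,w)=s$. Then
$k_s\leq12\kappa$. We claim that whp, for all of the at most $3N$ functions
$f$ and all $Z,W\subseteq S$,
\begin{equation}\label{e:upper}
 \sum_{s\in S}k_s\leq p\sum_{s\in A}k_s+\eps\kappa m .
\end{equation}

Fix $S,f,Z,W$ for which this fails. As $\sum k_s\leq m^2$, we have
$m\geq\eps\kappa$. Put $\rho=\kappa^{-1/4}$ and $L=24\rho^2\kappa$. Let $U$
contain each point of $Z\cup W$ independently with probability $\rho$, and
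define $k'_s$ like $k_s$, but for $Z'=Z\cap U$ and $W'=W\cap U$. The mean of
$k'_s$ is $\rho^2k_s\leq L/2$. Its variance is at most $3\rho^2k_s$, because
each pair counted by $k_s$ meets at most two others. Therefore
$\Exp(k'_s-L)^+\leq6\rho^2k_s/L$. Put
\[ \omega_s=\min(k'_s/L,1),\qquad
   Y=\sum_{s\in A\setminus U}\omega_s\bigl(1_S(s)-p\bigr). \]
Since $p\sum k_s\leq pm^2\leq2\kappa m$, averaging over $U$ gives
\[ \Exp Y\geq\frac1{24\kappa}
   \Bigl(\Bigl(1-\frac6L\Bigr)\sum_{s\in S}k_s-p\sum_{s\in A}k_s\Bigr)-\rho m
   \geq\Bigl(\frac\eps{24}-o(1)\Bigr)m . \]
The outcomes with $|U|>2\rho m$ contribute at most $m^2e^{-\rho m/3}=o(1)$,
since $\rho m\geq\eps^{1/4}m^{3/4}$. So there is an outcome with
$|U|\leq2\rho m$ and $Y\geq cm$, where $c=\eps/25$.

Now let $S$ be random again. Fix $f$, an integer $m\in[\eps\kappa,2\nu]$,
and sets $Z',W'\subseteq A$ whose union $U$ has at most $2\rho m$ elements.
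These data determine the $\omega_s$. The variable $Y$ is independent of the
event $U\subseteq S$, and has variance at most $p|U|^2/L\leq m^2/\nu$.
Moreover, for large $N$,
\[ \sum_{Z',W'}p^{|U|}\leq\sum_{j\leq2\rho m}\frac{(3\nu)^j}{j!}
   \leq\Bigl(\frac{5\nu}{\rho m}\Bigr)^{2\rho m}
   \leq\Bigl(1+\frac{c\nu}m\Bigr)^{cm/4}, \]
because $\rho\to0$ and $\nu/m\geq1/2$. By \eqref{e:bennett}, the probability
that $U\subseteq S$ and $Y\geq cm$ for some $Z',W'$ is thus at most
$(1+c\nu/m)^{-cm/4}$. This expression decreases in $m$, and eventually
$m\geq32/c$, so it is $O(\nu^{-8})=O(N^{-4})$. Summing over $f$ and $m$
proves \eqref{e:upper}. Allowing for the pairs with $z=w$, we get
\begin{equation}\label{e:upper2}
 e_x^{ij}(Z,W)\leq p|Z||W|+2\eps\kappa(|Z|+|W|).
\end{equation}

For the lower bound, apply \eqref{e:janson} to the solutions of $zw=xy$ with
$z,w,y$ distinct. Here $\mu\sim\kappa\nu$ and $\Delta=O(\kappa\mu)$. So
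$|R_x|<(1-\eps)\kappa\nu$ has probability $e^{-\Omega(\nu)}$, and whp this
occurs for no $x\in A$. Then \eqref{e:upper2} gives
\[ e_x^{ij}(Z,W)=|R_x|-e_x^{ij}(S\setminus Z,S)-e_x^{ij}(Z,S\setminus W)
   \geq p|Z||W|-10\eps\kappa\nu . \]
This suffices when $|Z|\geq\theta\nu$. Otherwise
$p|Z||W|\leq\theta\kappa|W|$, and the required lower bound is trivial.
\end{proof}

\begin{lemma}\label{l:poisson}
Suppose that $\kappa\leq100\log N$. The probability that no quotient class
has exactly one edge is $e^{-\Lambda}+o(1)$.
\end{lemma}
\begin{proof}
Fix $j$, and assume $j\leq2$ or $\kappa\geq1$. Let $G$ be the union of
distinct quotient graphs $G_1,\dots,G_j$. Choose edges $f_i\in G_i$, and let
$U$ be the set of their endpoints. Deleting $U$ and its neighbours from $G$
removes $O(1)$ edges. As $p\to0$ and $p\kappa\to0$, the inequalities of
Harris and Janson show that the remaining graph has no edge in $S$ with
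probability $(1+o(1))e^{-\mu_G}$. Hence
\[ \Prob\bigl(G[S]=\{f_1,\dots,f_j\}\bigr)\leq(1+o(1))\,p^{|U|}e^{-\mu_G}, \]
with asymptotic equality if $U$ contains no further edge of $G$. For all but
a proportion $O(1/N)$ of the choices, this last condition holds and the
$f_i$ are disjoint. If the $f_i$ are not disjoint and form $c<j$ components,
then there are $O(N^c)$ choices and $|U|\geq2c+1$. The sum of $p^{|U|}$ over
these is $O(p\kappa^c)=o(\kappa^j)$; for $j=2$, use $p/\kappa=1/\nu$. Thus,
uniformly in the $G_i$,
\[ \Prob\bigl(|G_1[S]|=\dots=|G_j[S]|=1\bigr)
   =(1+o(1))\prod_i\mu_{G_i}e^{-\mu_{G_i}} . \]

Passing to subsequences, we may assume that
$\Lambda\to\lambda\in[0,\infty]$. If $\lambda=\infty$, the cases $j=1,2$ and
Chebyshev's inequality give a class with one edge whp. Otherwise
\eqref{e:bounded} holds, and the summands of $\Lambda$ tend to $0$
uniformly. So for each $j$, the $j$th factorial moment of the number of
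classes with one edge tends to $\lambda^j$. This number is therefore
asymptotically Poisson with mean~$\lambda$.
\end{proof}

\begin{lemma}\label{l:thin}
There is an absolute constant $a\in(0,1]$ such that the following holds. If
$\Lambda$ is bounded, $\kappa\leq100\log N$ and $H\neq\{1\}$, then
conditions \textup{(ii)} and \textup{(iii)} of Proposition~\ref{p:crit} hold
whp, for any fixed $\theta>0$.
\end{lemma}
\begin{proof}
Choose $b\in(0,1/4)$ with $200b\log(e/b)<0.01$, and put $a=b/1000$. Call a
quotient or product graph \emph{weak} if it has at most $b\kappa$ edges in
$S$. Let $\Gamma$ be a quotient graph, $\Gamma'$ a quotient or product graph
(possibly $\Gamma$ itself), and $U\subseteq A$. We apply \eqref{e:janson} to
the edges of $\Gamma\cup\Gamma'$, with $j=2b\kappa$. Here
$\kappa/2\leq\mu\leq2\kappa$ and $\Delta\leq(1+6p)\mu$. Together with
Harris' inequality, this gives for large $N$
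\begin{equation}\label{e:weak}
 \Prob(U\subseteq S,\text{ and $\Gamma$, $\Gamma'$ are weak})
 \leq p^{|U|}N^{0.01}e^{-\mu_{\Gamma\cup\Gamma'}} .
\end{equation}
By \eqref{e:bounded}, the sum of $e^{-\mu_{\Gamma\cup\Gamma'}}$ over all pairs
of quotient graphs is at most~$2$.

It follows that the expected number of pairs of adjacent edges in $S$, both
belonging to weak quotient graphs, is $O(Np^3N^{0.01})=o(1)$. The thin
classes cover at most $\kappa N^{0.01}=o(\nu)$ points in expectation. This
proves (ii). It also shows that whp, a thick class with an edge in some
$\overline T$ has more than $b\kappa$ edges, since that edge is adjacent to
an edge of~$T$.

Next we prove the same bound for product classes. If $|H|\leq3$, then
$t\geq N/3$, and \eqref{e:bounded} gives $e^{-\kappa/2}=O(1/N)$. In this
case, by \eqref{e:weak}, whp no $\Gamma_d$ with $d^2\neq1$ or $d\in H$ is
weak. So for any $H\ne\{1\}$, we need only consider those $\Gamma=\Gamma_d$
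for which $\{1,d,d^{-1}\}$ contains no coset of $H$. For such $d$ and any
$s$, at least a quarter of the coset $sH$ lies outside $\{1,d,d^{-1}\}$.
Thus $sw^{-2}\notin\{1,d,d^{-1}\}$ for at least $N/4$ elements $w$, and
$|\Sigma_s\setminus\Gamma|\geq N/8$. Now sum \eqref{e:weak} over $\Gamma$,
over the choices of one edge or two disjoint edges of $\Gamma$, with set of
endpoints $U$, and over the product graphs $\Gamma'$ having an edge in~$U$.
The result is $O(\kappa^2N^{0.01}e^{-\kappa/8})=o(1)$, as required.

Finally, suppose that a class contains $\{y,z\}\in\overline T$ and
$\{y',z'\}\in\overline{T'}$, where $T=\Gamma[S]$ and $T'=\Gamma'[S]$ are
distinct thin classes. By (ii), the four points are distinct and lie on
$j\in\{2,3,4\}$ disjoint edges of $T\cup T'$. After relabelling, $yz=y'z'$ or
$yz^{-1}=y'z'^{-1}$. If $j\geq3$, then one of the $j$ edges contains just one
of the four points, and this point is determined by the other three. For
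given $\Gamma$ and $\Gamma'$, there are thus $O(N^{j-1})$ configurations. By
\eqref{e:weak}, the total probability is $O(\kappa^4N^{-0.99})$. If $j=2$,
then $\{y,z\}\in T$ and $\{y',z'\}\in T'$, so the relation is $yz=y'z'$. Now
$y$, $z$, $y'$ determine $z'$ and $\Gamma'$. The total probability is
\[ O\Bigl(N^2p^4N^{0.01}\sum_\Gamma e^{-\mu_\Gamma-\kappa/2}\Bigr)=o(1). \]
This completes the proof of (iii).
\end{proof}

\begin{thm}\label{t:random}
Let $A$ run through finite abelian groups of order $N\to\infty$. Let $S$
contain each element independently with probability $p$, where
$pN^{3/4}\to\infty$, and define $\Lambda$ by \eqref{e:Lambda}. Then
\[ \Prob\bigl(\latt(S)\text{ is eutactic}\bigr)=e^{-\Lambda}+o(1). \]
If the groups are not elementary abelian $2$-groups, then also
\[ \Prob\bigl(\latt(S)\text{ is extreme}\bigr)=e^{-\Lambda}+o(1). \]
\end{thm}
\begin{proof}
By passing to subsequences, we may treat the following cases separately.
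Suppose first that $\kappa>100\log N$, so that $\Lambda\to0$. By
\eqref{e:janson} with $j=\mu/2$ and $\Delta\leq3\mu$, a quotient class has
at most $\kappa/4$ edges with probability at most
$e^{-\kappa/40}\leq N^{-2}$. So whp, there is no such class. By
Lemma~\ref{l:mixing} and Proposition~\ref{p:crit} with $a=1/4$, the lattice
is extreme whp.

Now let $\kappa\leq100\log N$. The number of parallelograms has mean $\mu$ of
order $p^4N^3$, and $\Delta=O\bigl(\mu(1+Np^2+N^2p^3)\bigr)$. Thus
$\mu^2/\Delta\to\infty$, and whp there is a parallelogram. By
Lemmas~\ref{l:single} and~\ref{l:poisson}, the probability of eutaxy is at
most $e^{-\Lambda}+o(1)$, with equality if $H=\{1\}$. This also settles the
case $\Lambda\to\infty$.

In the remaining case, $\Lambda$ is bounded and $H\neq\{1\}$. By
\eqref{e:bounded} and Lemmas~\ref{l:mixing} and~\ref{l:thin}, all hypotheses
of Proposition~\ref{p:crit} other than (i) hold whp. By
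Lemma~\ref{l:poisson}, (i) has probability $e^{-\Lambda}+o(1)$. So
$\latt(S)$ is extreme with probability at least $e^{-\Lambda}+o(1)$.
\end{proof}

Evaluating \eqref{e:Lambda}, we obtain the threshold.

\begin{cor}
Assume $pN^{3/4}\to\infty$, fix $\eps>0$, and put
$\kappa_0=\max(\log N,2\log t)$. Then whp, $\latt(S)$ is eutactic if
$p^2N\geq(1+\eps)\kappa_0$, and is not eutactic if
$p^2N\leq(1-\eps)\kappa_0$. If $N$ is odd and
$p^2N=\log N+\log\log N+c$ with $c$ fixed, then the probabilities that
$\latt(S)$ is eutactic and that it is extreme both tend to
$\exp(-e^{-c}/2)$.
\end{cor}

\begin{remark}
The condition $pN^{3/4}\to\infty$ serves to make the minimum distance equal
to $2$, and it cannot simply be omitted. For example, a sufficiently small
random subset of an elementary abelian $2$-group is affinely independent
whp. Its lattice is then $2\mathbb A_{n-1}$, which is extreme.
\end{remark}

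\end{document}
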